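\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\OO}{O}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-2\baselineskip}{\baselineskip}{\normalfont\large\scshape\centering}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{-0.5em}{\normalfont\bfseries\itshape}}
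\makeatother

\title{\Large\bfseries\boldmath A short proof of the optimal local law for $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the local law of Bourgade, Mody and Pain for one-cut $\beta$-ensembles, on all scales and up to the spectral edges. It rests on an energy bound, obtained from Jensen's inequality, and on one integration by parts. The vector field and the test function are chosen so that this integration by parts produces exactly the moment to be estimated. There is no bootstrap, contour integral or large deviation principle, and no approximate quadratic equation has to be solved. The conclusion is slightly stronger than the original one: the rescaled error is uniformly sub-Gaussian for general potentials, as was known for the quadratic potential.
\end{abstract}

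\tableofcontents

\section{Introduction}

Given $\beta>0$ and a potential $V\colon\R\to\R$, the $\beta$-ensemble is the probability measure on $\R^N$ with density
\begin{equation}\label{eq:density}
p(\lambda_1,\dots,\lambda_N)\coloneqq\frac{1}{Z_N}\prod_{k<l}|\lambda_k-\lambda_l|^\beta\,\prod_{k=1}^N e^{-\frac{\beta N}{2}V(\lambda_k)}.
\end{equation}
For large $N$ the particles distribute themselves according to an equilibrium measure $\mu_V$. How accurate is this description in a window of size $\eta$? Bourgade, Mody and Pain \cite{BMP} gave the sharp answer: at distance $\eta$ from the spectrum, the empirical and equilibrium Stieltjes transforms differ by $\OO(1/(N\eta))$, with no logarithmic loss. This local law is the basis of their results on optimal rigidity and on the Gaussian fluctuations of individual particles.

Their proof has three parts. Loop equations bound the moments of a quadratic polynomial in the Stieltjes transform. A separate argument controls a non-local term of these equations, using a confined ensemble, large deviations and contour integrals. Finally, a stability analysis converts the bound on the polynomial into a bound on the Stieltjes transform. In this paper we choose a different loop equation, in which the non-local term is replaced by a much simpler one and from which the local law can be read off directly.

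\subsection{Optimal local law.}
We fix $\beta>0$ and make the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $V$ is continuous and $\liminf_{|x|\to\infty}V(x)/(2\log|x|)>1$. We denote by $\mu_V$ the unique probability measure minimizing $\int V\rd\mu-\iint\log|x-y|\rd\mu(x)\rd\mu(y)$.
\item\label{A2} The support of $\mu_V$ is an interval $[A,B]$, on which it has the density
\[
\varrho_V(x)=\frac1\pi\, r(x)\sqrt{(x-A)(B-x)}.
\]
The functions $V$ and $r$ are analytic near $[A,B]$, and $r>0$ on $[A,B]$.
\item\label{A3} Every minimum point of $x\mapsto V(x)/2-\int\log|x-y|\rd\mu_V(y)$ lies in $[A,B]$.
\end{enumerate}
The two Stieltjes transforms are
\[
s_N(z)\coloneqq\frac1N\sum_{k=1}^N\frac{1}{\lambda_k-z},\qquad m_V(z)\coloneqq\int\frac{\rd\mu_V(x)}{x-z}.
\]

\begin{theorem}\label{thm:main}
There are constants $\tilde\eta,C>0$ with the following property. Let $z=E+\ii\eta$ satisfy
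\begin{equation}\label{eq:trapezoid}
0<\eta\leq\tilde\eta,\qquad A-\eta\leq E\leq B+\eta.
\end{equation}
Then for every $q\geq1$, and every $N\geq1$ for which $Z_N<\infty$,
\begin{equation}\label{eq:main}
\E\big[|s_N(z)-m_V(z)|^q\big]\leq\frac{(Cq)^{q/2}}{(N\eta)^q}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{BMP}. That result covers the same range of $q$, $N$ and $z$, and has the additional term $(Cq)^qN^{-q}|z-A|^{-q/2}|z-B|^{-q/2}$ on the right-hand side, which is removed there for quadratic $V$. Its hypotheses include analyticity of $V$ on all of $\R$ and at least linear growth. They imply \ref{A1}--\ref{A3}, and that $Z_N<\infty$ for all $N$.
\end{remark}

\begin{remark}
An equivalent form of \eqref{eq:main} is $\P(N\eta\,|s_N(z)-m_V(z)|\geq t)\leq2e^{-ct^2}$ for all $t\geq0$. We do not revisit the applications of the local law to rigidity and central limit theorems, for which we refer to \cite{BMP}.
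\end{remark}

\subsection{Related works.}
We recall the existing proofs, and then the origin of the tools used below.

\medskip\noindent{\it Local laws.}
For general $\beta$ and $V$, rigidity with a loss $N^\varepsilon$ is due to Bourgade, Erd\H{o}s and Yau \cite{BEY1,BEY2,BEY3}. Peilen \cite{Pei} proved local laws by energy methods. The proof in \cite{BMP} adapts the recursive moment estimates of Lee and Schnelli \cite{LS} to loop equations, and has been reworked several times. Dworaczek Guera, Memin and Pain \cite{DMP} treat Freud potentials, replacing the contour argument by successive improvements of a concentration bound. Dworaczek Guera, Lambert and Peilen \cite{DLP} give a simplified version in the bulk and let $\beta$ depend on $N$. Versions for the Gaussian ensembles and for limiting point processes appear in \cite{BH,BSZ}. These arguments keep the scheme of \cite{BMP}, in which one first estimates a quadratic polynomial in the Stieltjes transform. For the GOE and GUE, a short proof with a loss $\sqrt{\log N}$ is given in \cite[Appendix C]{HK}.

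\medskip\noindent{\it Loop equations and transport.}
The use of loop equations for fluctuations of \eqref{eq:density} goes back to Johansson \cite{Joh}. From \cite{BMP} we take the idea of testing them against high powers, with error terms bounded by $\im s_N$. We also take the observation, behind Lemma \ref{lem:w}, that the second root of the equation for $m_V$ lies well inside the lower half-plane when \eqref{eq:trapezoid} holds. Our vector field is a truncated, explicit instance of the inverse of the master operator \cite{BFG,BLS}. The division by $r$ that it involves also underlies the contour arguments of \cite{Shc,BEY2,BMP}.

\medskip\noindent{\it Energy estimates.}
Lemmas \ref{lem:energy} and \ref{lem:quadratic} are elementary versions of known estimates: the bound of order $N$ on the next-order energy \cite{SS,BLS}, and the commutator estimate, for which see \cite{Ser}. The Fourier representation of the energy, its regularization, and the use of quantiles to bound the partition function are familiar from \cite{BAG,MM}. We prove both lemmas in full.

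\subsection{Outline of the paper.}
Let $u=s_N(z)-m_V(z)$. The quadratic polynomial in the loop equations factorizes as $uw$, where $w$ is the difference between $s_N(z)$ and the second root. The proof depends on two choices, which to our knowledge have not been used for the local law before.

The first is the test function $|u|^{q-2}\bar u/w$, in place of a power of $uw$. The main term of the loop equation is then exactly $\E[|u|^q]$. Moreover $|w|$ dominates both $\im s_N$ and $|u|$ for every configuration (Section \ref{sec:prelim}). The denominator therefore cancels the random factors in the error terms, in the same way in the bulk and at the edges.

The second is the vector field, a multiple of $1/(r(x)(x-z))$ in place of $1/(x-z)$. The usual field leaves a remainder that is linear in the fluctuation of the empirical measure, and bounding it by $\OO(1/N)$ is itself an optimal fluctuation estimate. Our field leaves a quadratic remainder (Section \ref{sec:loop}). Fluctuations of order $N^{-1/2}$ are then small enough, and this is what Jensen's inequality gives (Section \ref{sec:energy}). Section \ref{sec:conclusion} combines the two choices.

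\medskip\noindent{\bf Notation.}
The positive constants $c$, $C$ and $N_0$ depend only on $\beta$ and $V$, and may change between occurrences. We write $\|Y\|_q=\E[|Y|^q]^{1/q}$. The divided difference of $f$ is $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. The empirical measure and its fluctuation are
\[
L\coloneqq\frac1N\sum_{k=1}^N\delta_{\lambda_k},\qquad\nu\coloneqq L-\mu_V.
\]

\section{Proof of the local law}

\subsection{Preliminaries.}\label{sec:prelim}
Let $U(x)\coloneqq\int\log|x-y|\rd\mu_V(y)$ and $\zeta\coloneqq V/2-U-\min(V/2-U)$. These functions are continuous. The Euler--Lagrange condition for $\mu_V$ \cite[Theorem I.1.3]{ST} says that $\zeta=0$ on $[A,B]$. By \ref{A3}, $\zeta>0$ elsewhere, and by \ref{A1}, $\zeta(x)\geq c\log|x|$ for large $|x|$. Differentiating on $(A,B)$ gives $V'(x)=2\,\mathrm{p.v.}\!\int\frac{\rd\mu_V(y)}{x-y}$. Integrating this against a smooth function $f$ and symmetrizing, we get
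\begin{equation}\label{eq:EL}
\iint f[x,y]\rd\mu_V(x)\rd\mu_V(y)=\int V'f\rd\mu_V.
\end{equation}

Fix $\delta>0$ such that $V$, $r$ and $1/r$ are holomorphic near the rectangle $\Omega\coloneqq[A-3\delta,B+3\delta]+\ii[-\delta,\delta]$. Let $b(z)\coloneqq\sqrt{z-A}\sqrt{z-B}$, with principal square roots; this defines a holomorphic function on $\C\setminus[A,B]$. We need two classical identities:
\begin{align}
2m_V(z)+V'(z)&=2r(z)b(z), && z\in\Omega\setminus[A,B],\label{eq:mrb}\\
\frac1\pi\int_A^B\frac{\sqrt{(y-A)(B-y)}}{y-z}\rd y&=b(z)-z+\frac{A+B}{2}, && z\in\C\setminus[A,B].\label{eq:semicircle}
\end{align}
The first holds because both sides have the boundary values $\pm2\pi\ii\varrho_V$ on $(A,B)$. The second is the Stieltjes transform of a semicircle.

From now on $z=E+\ii\eta$ satisfies \eqref{eq:trapezoid} with $\tilde\eta\leq\delta$, and all constants are uniform in $z$. We set
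\[
u\coloneqq s_N(z)-m_V(z),\qquad w\coloneqq u+2r(z)b(z).
\]

\begin{lemma}\label{lem:w}
If $\tilde\eta$ is small enough, then for every $\lambda\in\R^N$,
\[
\im s_N(z)+|u|+\eta\leq C|w|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trapezoid}, $\arg(z-A)\in(0,\frac{3\pi}4]$ and $\arg(z-B)\in[\frac\pi4,\pi)$. Hence $\arg b(z)\in[\frac\pi8,\frac{7\pi}8]$ and $\im b(z)\geq|b(z)|/3$. Also $|b(z)|^2\geq\eta(B-A)/2$. By \eqref{eq:mrb}, $w=s_N(z)+r(z)b(z)+V'(z)/2$. Since $V'(E)$ is real and $r(E)\geq c$, for small $\tilde\eta$ we obtain
\[
\im w=\im s_N(z)+r(E)\im b(z)+\OO(\eta)\geq\im s_N(z)+c|b(z)|.
\]
Both terms on the right are positive, so each is at most $|w|$. Finally, $\eta\leq C|b(z)|$ and $|u|\leq|w|+C|b(z)|$.
\end{proof}

\subsection{Bound on the energy.}\label{sec:energy}
This section provides the only a priori estimate that we need. With $\hat\nu(t)\coloneqq\int e^{\ii tx}\rd\nu(x)$, define the nonnegative random variables
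\[
D\coloneqq\int_0^\infty e^{-t/N}|\hat\nu(t)|^2\,\frac{\rd t}{t},\qquad X\coloneqq D+\int\zeta\rd L.
\]

\begin{lemma}\label{lem:energy}
For $N\geq N_0$ and $q\geq1$, we have $\|X\|_q\leq C\big(\frac1N+\frac{q}{N^2}\big)$.
\end{lemma}

\begin{proof}
Since $V-2(U+\zeta)$ is constant, we can write $p=e^{-\beta H/2}/Z$, where $Z=\int_{\R^N}e^{-\beta H/2}$ and
\[
H(\lambda)\coloneqq-\sum_{k\neq l}\log|\lambda_k-\lambda_l|+2N\sum_k(U+\zeta)(\lambda_k)-N^2\int U\rd\mu_V.
\]
Let $K\coloneqq\max\varrho_V$.

\smallskip\noindent\textit{First step: lower bound on $H$.}
Put $\ell(x)\coloneqq\log|x+\ii/N|$. We have $\ell(x)-\ell(0)=\int_0^\infty e^{-t/N}(1-\cos tx)\frac{\rd t}t$, as one sees by differentiating in $x$. Since $\nu$ has total mass zero, $D=-\iint\ell(x-y)\rd\nu(x)\rd\nu(y)$, that is,
\[
N^2D=-\sum_{k,l}\ell(\lambda_k-\lambda_l)+2N\sum_k(\ell*\mu_V)(\lambda_k)-N^2\int(\ell*\mu_V)\rd\mu_V.
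\]
The function $\ell-\log|\cdot|$ is positive with integral $\pi/N$, so $U\leq\ell*\mu_V\leq U+\pi K/N$. The terms with $k=l$ contribute $N\log N$. Therefore
\begin{equation}\label{eq:H}
N^2X=N^2D+N\sum_k\zeta(\lambda_k)\leq H-N\sum_k\zeta(\lambda_k)+N\log N+2\pi KN.
\end{equation}

\smallskip\noindent\textit{Second step: lower bound on $Z$.}
Split $[A,B]$ into intervals $I_1,\dots,I_N$ of $\mu_V$-measure $1/N$. Let $Y=(Y_1,\dots,Y_N)$ have independent coordinates, $Y_k$ having density $N\varrho_V$ on $I_k$. In $\E[H(Y)]$ the multiples of $\int U\rd\mu_V$ cancel, and only the missing diagonal blocks remain:
\[
\E[H(Y)]=\sum_kN^2\iint_{I_k^2}\log|x-y|\rd\mu_V(x)\rd\mu_V(y)\leq\sum_k\log|I_k|\leq N\log\frac{B-A}{N},
\]
where the last step uses the concavity of the logarithm. The density of $Y$ is at most $(NK)^N$. By the symmetry of $H$, the bound $N!\geq(N/e)^N$ and Jensen's inequality,
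\begin{equation}\label{eq:Z}
Z\geq N!\int_{I_1\times\dots\times I_N}e^{-\beta H/2}\geq\frac{N!}{(NK)^N}\,\E\big[e^{-\beta H(Y)/2}\big]\geq e^{\frac\beta2N\log N-CN}.
\end{equation}

\smallskip\noindent\textit{Third step: conclusion.}
Choose $N_0$ such that $e^{-\beta N_0\zeta/2}$ is integrable. The terms $N\log N$ in \eqref{eq:H} and \eqref{eq:Z} cancel, so for $N\geq N_0$,
\[
\E\big[e^{\beta N^2X/2}\big]\leq e^{CN}\Big(\int_\R e^{-\beta N\zeta(x)/2}\rd x\Big)^N\leq e^{CN}.
\]
Thus $\P(\beta N^2X/2>CN+t)\leq e^{-t}$ for all $t\geq0$, which gives $\|\beta N^2X/2\|_q\leq CN+q$.
\end{proof}

The energy controls smooth quadratic statistics. Below, $\|\phi\|_{H^3}$ denotes the sum of the $L^2(\R)$ norms of $\phi$ and of its first three derivatives.

\begin{lemma}\label{lem:quadratic}
For every $\phi\in H^3(\R)$ and every $\lambda\in\R^N$,
\[
\Big|\iint\phi[x,y]\rd\nu(x)\rd\nu(y)\Big|\leq C\|\phi\|_{H^3}\Big(D+\frac1N\Big).
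\]
\end{lemma}

\begin{proof}
Write $\phi(x)=\int g(t)e^{\ii tx}\rd t$. By Cauchy--Schwarz and Plancherel, $\int(|t|+t^2)|g(t)|\rd t\leq C\|\phi\|_{H^3}$. The divided difference of $e^{\ii tx}$ is $\ii\int_0^te^{\ii vx}e^{\ii(t-v)y}\rd v$, so the double integral equals
\[
\ii\int_\R g(t)\int_0^t\hat\nu(v)\hat\nu(t-v)\rd v\rd t.
\]
By Cauchy--Schwarz and $|\hat\nu(-v)|=|\hat\nu(v)|$, the inner integral has modulus at most $\int_0^{|t|}|\hat\nu(v)|^2\rd v$. This is at most $e|t|D$ if $|t|\leq N$, and at most $4|t|\leq4t^2/N$ otherwise.
\end{proof}

\subsection{A loop equation with quadratic remainder.}\label{sec:loop}
Fix a smooth cutoff $\chi$, equal to $1$ on $[A-2\delta,B+2\delta]$ and supported in $(A-3\delta,B+3\delta)$. Our vector field is
\[
\psi(x)\coloneqq\frac{r(z)}{r(x)}\,\frac{\chi(x)}{x-z},\qquad x\in\R.
\]
It has compact support and satisfies
\begin{equation}\label{eq:psi}
|\psi(x)|\leq\frac C\eta,\qquad|\psi'(x)|\leq\frac{C}{|x-z|^2}.
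\end{equation}

\begin{lemma}\label{lem:loop}
Let $N\geq N_0$. There is a random variable $R$ with $|R|\leq C(X+1/N)$ such that, for every $C^1$ function $F\colon\R^N\to\C$ that is bounded and has bounded gradient,
\begin{equation}\label{eq:loop}
\E[uwF]=\E[RF]+\frac1{N^2}\sum_{k=1}^N\E\Big[\Big(\frac2\beta-1\Big)\psi'(\lambda_k)F+\frac2\beta\,\psi(\lambda_k)\,\partial_kF\Big].
\end{equation}
\end{lemma}

\begin{proof}
\textit{First step: integration by parts.}
We have $\sum_k\int_{\R^N}\partial_k\big(\psi(\lambda_k)Fp\big)=0$. This is valid for all $\beta>0$, because $|x|^\beta$ is locally absolutely continuous, $\psi$ has compact support, and \ref{A1} ensures integrability at infinity for $N\geq N_0$. Symmetrizing the interaction term gives
\[
\sum_k\psi(\lambda_k)\,\partial_k\log p=\frac{\beta N^2}{2}\,\mathcal A-\frac\beta2\sum_k\psi'(\lambda_k),
\quad\text{where}\quad
\mathcal A\coloneqq\iint\psi[x,y]\rd L(x)\rd L(y)-\int V'\psi\rd L.
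\]
Hence \eqref{eq:loop} holds with $R\coloneqq\mathcal A+uw$. To bound $R$, we substitute $L=\mu_V+\nu$. The terms without $\nu$ cancel by \eqref{eq:EL}, leaving
\begin{equation}\label{eq:expand}
\mathcal A=\int\Xi\rd\nu+\iint\psi[x,y]\rd\nu(x)\rd\nu(y),
\quad\text{where}\quad
\Xi(x)\coloneqq2\int\psi[x,y]\rd\mu_V(y)-V'(x)\psi(x).
\end{equation}

\smallskip\noindent\textit{Second step: the linear term.}
For real $x\notin[A,B]$,
\[
\Xi(x)=2\int\frac{\psi(y)}{y-x}\rd\mu_V(y)-\big(2m_V(x)+V'(x)\big)\psi(x).
\]
The factor $1/r$ in $\psi$ cancels the factor $r$ in $\varrho_V$, so partial fractions and \eqref{eq:semicircle} evaluate the integral. Using \eqref{eq:mrb} for the second term, we find
\[
\Xi(x)=2r(z)\,\frac{b(x)-x-b(z)+z}{x-z}-2r(z)\,\frac{\chi(x)b(x)}{x-z}.
\]
In other words,
\begin{equation}\label{eq:Xi}
\Xi(x)=-2r(z)-\frac{2r(z)b(z)}{x-z}+h(x),
\quad\text{where}\quad
h(x)\coloneqq2r(z)\,\frac{(1-\chi(x))\,b(x)}{x-z}.
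\end{equation}
On $(A-2\delta,B+2\delta)$ we have $h=0$, and both sides of \eqref{eq:Xi} are real analytic in $x$. So \eqref{eq:Xi} holds for all $x\in\R$, and
\begin{equation}\label{eq:linear}
\int\Xi\rd\nu=-2r(z)b(z)\,u+\int h\rd L.
\end{equation}
Where $\chi(x)\neq1$, we have $|x-z|\geq\delta$, $|b(x)|\leq C|x-z|$ and $\zeta(x)\geq c$. Therefore $|h|\leq C\zeta$ on $\R$.

\smallskip\noindent\textit{Third step: the quadratic term.}
Write $\psi(x)=\frac1{x-z}+\phi(x)$, so that
\[
\phi(x)=r(z)\,\chi(x)\,(1/r)[x,z]-\frac{1-\chi(x)}{x-z}.
\]
The function $(1/r)[x,z]$ is holomorphic near $\Omega\times\Omega$, and $|x-z|\geq\delta$ on the support of $1-\chi$. Hence $\|\phi\|_{H^3}\leq C$, uniformly in $z$. Since $\psi[x,y]=-\frac{1}{(x-z)(y-z)}+\phi[x,y]$,
\begin{equation}\label{eq:quad}
\iint\psi[x,y]\rd\nu(x)\rd\nu(y)=-u^2+\iint\phi[x,y]\rd\nu(x)\rd\nu(y).
\end{equation}
Now $uw=u^2+2r(z)b(z)u$, so \eqref{eq:expand}, \eqref{eq:linear} and \eqref{eq:quad} give
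\[
R=\int h\rd L+\iint\phi[x,y]\rd\nu(x)\rd\nu(y).
\]
The bound on $R$ follows from $|h|\leq C\zeta$ and Lemma \ref{lem:quadratic}.
\end{proof}

\subsection{Choice of the test function and conclusion.}\label{sec:conclusion}
It remains to apply Lemma \ref{lem:loop} once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta\coloneqq\sqrt q/(N\eta)$. We must show that $\|u\|_q\leq C\theta$. As $|u|\leq2/\eta$, this is clear if $N<N_0$ or $q>N^2$. By monotonicity of the norms, we may thus assume $N\geq N_0$ and $2\leq q\leq N^2$. Lemmas \ref{lem:energy} and \ref{lem:loop} then give $\|R\|_q\leq C\sqrt q/N$. We choose
\[
F\coloneqq\frac{|u|^{q-2}\,\bar u}{w},\qquad\text{so that}\qquad uwF=|u|^q.
\]
By Lemma \ref{lem:w}, $|w|\geq c\eta$, so $F$ is an admissible function in \eqref{eq:loop}. Since $\partial_ku=\partial_kw=-\frac1N(\lambda_k-z)^{-2}$ and $|u|\leq C|w|$,
\[
|\partial_kF|\leq\Big(\frac{(q-1)|u|^{q-2}}{|w|}+\frac{|u|^{q-1}}{|w|^2}\Big)\frac{1}{N|\lambda_k-z|^2}\leq\frac{Cq\,|u|^{q-2}}{|w|}\,\frac1{N|\lambda_k-z|^2}.
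\]
Lemma \ref{lem:w} also gives
\[
\frac1N\sum_k\frac1{|\lambda_k-z|^2}=\frac{\im s_N(z)}{\eta}\leq\frac{C|w|}\eta.
\]
Together with \eqref{eq:psi}, these bounds control the three terms on the right of \eqref{eq:loop} pointwise:
\begin{gather*}
|RF|\leq\frac{C|R|}{\eta}\,|u|^{q-1},\qquad
\frac1{N^2}\sum_k|\psi'(\lambda_k)F|\leq\frac{C}{N\eta}\,|u|^{q-1},\\
\frac1{N^2}\sum_k|\psi(\lambda_k)\,\partial_kF|\leq\frac{Cq}{(N\eta)^2}\,|u|^{q-2}.
\end{gather*}
Taking expectations and applying H\"older's inequality, we conclude that
\[
\|u\|_q^q\leq C\theta\,\|u\|_q^{q-1}+C\theta^2\,\|u\|_q^{q-2}.
\]
Since $\|u\|_q$ is finite, this implies $\|u\|_q\leq C\theta$.
\end{proof}

\begin{remark}
For quadratic $V$ the function $r$ is constant and no cutoff is needed. Then $\phi=h=0$ and $R=0$, so the proof reduces to Lemma \ref{lem:w}, the integration by parts, and this last section.
\end{remark}

\end{document}
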